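\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}

\title{Fredholm modules, H\"older homotopies and sharp invariance of the Chern character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in every degree, the critical H\"older exponents for homotopy invariance of the Chern character of $p$-summable Fredholm modules over a linear category. For even modules and an even integer $p$, the character of degree $p+2$ is known to be invariant under differentiable homotopies whose commutators are continuous in Schatten norm. We show that H\"older continuity of order greater than $1/3$, with bounded Schatten norms, is enough. Neither the exponent $1/3$ nor the degree $p+2$ can be lowered, and the bound on the Schatten norms cannot be omitted. We obtain the corresponding thresholds for all real $p\geq1$ and both parities. The periodic character is invariant under all H\"older homotopies, but not under continuous ones.
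\end{abstract}

\medskip
{\bf MSC(2020) Subject Classification:} 19D55, 19K33, 47B10, 58B34

\medskip
{\bf Keywords:} Fredholm modules, cyclic cohomology, H\"older homotopies, Schatten classes

\section{Introduction}

Connes \cite{C} attached to a finitely summable Fredholm module a sequence of classes $ch^n$ in cyclic cohomology, linked by the periodicity operator. For an even integer $p$, he proved that $ch^{p+2}$ is constant along a family $(\rho_t,F)$ of even modules if each $\rho_t(f)$ is piecewise strongly $C^1$ in $t$ and each $[F,\rho_t(f)]$ is continuous in the Schatten class $\mathcal B^p$ (see \cite[Part I, \S5]{C}). Balodi and Banerjee extended this theorem from algebras to small linear categories \cite[Proposition 8.5, Theorem 8.6]{BB}. Banerjee, Das and Kour \cite{BDK} later carried it over to Hilbert spaces over $C^*$-tensor categories, with the same degree and the same regularity.

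\smallskip
Our purpose is to find out how much regularity each degree requires. H\"older homotopies have appeared before in $K$-theory. Abadie and Corti\~nas \cite{AC} showed that a split exact, $M_2$-stable functor becomes invariant under suitable H\"older homotopies after an $\ell^p$-stabilization. This is the closest precedent for our positive result on the periodic character, but it does not apply to cyclic cohomology in a fixed degree, which is not split exact. For the continuous cyclic cohomology of algebras of H\"older functions, see Goffeng and Nest \cite{GN}. To our knowledge, the thresholds below are new even for algebras.

\smallskip
Fix a real number $p\geq1$ and a parity. Let $d$ be the least integer of that parity with $d\geq p-1$, and put $\theta:=\max(p-d,0)$. The characters of a $p$-summable module are defined in the degrees $d+2k$, $k\geq0$. We consider families $(\rho_t,F_t)$ which are $\alpha$-H\"older in operator norm and whose commutators are $\beta$-H\"older in $\mathcal B^p$, where $0\leq\beta\leq\alpha$. The case $\beta=0$ asks only for bounded Schatten norms. We call these families $(\alpha,\beta)$-homotopies and set
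\begin{equation}\label{nu}
\nu_k:=(2k+1-\theta)\alpha+\theta\beta .
\end{equation}
Our main result (Theorems \ref{inv} and \ref{sharp}) is the following:
\begin{equation}
\begin{array}{lcl}
\nu_k>1&\Longrightarrow& ch^{d+2k}\text{ is constant along every $(\alpha,\beta)$-homotopy},\\[2pt]
\nu_k<1&\Longrightarrow& ch^{d+2k}\text{ differs at the two ends of some $(\alpha,\beta)$-homotopy}.
\end{array}
\end{equation}
In the setting of \cite{C} and \cite{BB} we have $d=p$, $\theta=0$ and $k=1$, so the critical exponent is $\alpha=1/3$. For $k=0$, invariance fails even for polynomial families. We do not decide the borderline case $\nu_k=1$ when $k\geq1$.

\smallskip
The paper has two parts. After the preliminaries of Section 2, we prove invariance in Sections 3 and 4, without differentiating the family. We represent the difference of two characters by a cocycle in which the difference of the representations occurs $2k+1$ times. The value of the character on a cycle is then H\"older of order $\nu_k$, and hence constant if $\nu_k>1$.

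\smallskip
In Sections 5 and 6, we construct the counterexamples. As in \cite{BB}, cochains are not required to be continuous, so we must separate the characters by a finite sum of tensors. We obtain such cycles from a weighted Eilenberg swindle, performed on a graded algebra associated to an algebra of loops. It follows that a continuous homotopy can change the periodic character (Corollary \ref{cont}). With continuous cochains this is classical, as the point evaluations of $C[0,1]$ show; here it holds although arbitrary coboundaries are allowed. Finally, Theorem \ref{unbounded} gives a family, smooth in operator norm, which changes every $ch^n$. This shows that \cite[Theorem 8.7]{BB}, whose statement places no condition on the Schatten norms as $t$ varies, needs a further hypothesis. By Corollary \ref{third}, boundedness of these norms is enough.

\medskip
\textbf{Notations:} All categories are small and $\mathbb C$-linear, and all functors are linear. A unital algebra is a category with one object. Tensor products of algebras are algebraic. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_p$ for the norm of $\mathcal B^p$. We will often use that $d-1<p\leq d+1$ and $0\leq\theta\leq1$.

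\section{Preliminaries on Fredholm modules and cyclic homology}

For a category $\mathcal C$, let
\[
CN_n(\mathcal C):=\bigoplus Hom(X_1,X_0)\otimes Hom(X_2,X_1)\otimes\dots\otimes Hom(X_0,X_n)
\]
and let $CN^n(\mathcal C)$ be its linear dual. On cochains we have the Hochschild differential $b$, the differential $b'$ which omits the last face, and the operators
\[
(\lambda\psi)(f^0,\dots,f^n):=(-1)^n\psi(f^n,f^0,\dots,f^{n-1}),\qquad A:=1+\lambda+\dots+\lambda^n .
\]
They satisfy $bA=Ab'$ and $A\lambda=\lambda A=A$. The cyclic cohomology $H^\bullet_\lambda(\mathcal C)$ is the cohomology of $(Ker(1-\lambda),b)$. This complex is the linear dual of $CN_\bullet(\mathcal C)/Im(1-\lambda)$, whose cycles we call cyclic cycles. Hence a cyclic cocycle is a coboundary if and only if it vanishes on all cyclic cycles.

\smallskip
An odd $p$-summable Fredholm module $(\rho,F)$ over $\mathcal C$ consists of a functor $\rho$ to separable Hilbert spaces and bounded operators $F_X$ on $\rho(X)$ with $F_X^2=1$, such that
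\[
[F,\rho(f)]:=F_Y\rho(f)-\rho(f)F_X\in\mathcal B^p\qquad\text{for all }f:X\longrightarrow Y .
\]
In an even module, the spaces also carry gradings $\epsilon$ which commute with $\rho$ and anticommute with $F$ (see \cite{BB}, \cite{BB2}). For an odd module we put $\epsilon=1$. From now on we omit the objects from the notation. For $n=d+2k$, the class $ch^n(\rho,F)\in H^n_\lambda(\mathcal C)$ is represented by the cyclic cocycle
\begin{equation}\label{char}
\phi^n(f^0,\dots,f^n):=\tfrac12\Tr\big(\epsilon F[F,\rho(f^0)]\cdots[F,\rho(f^n)]\big).
\end{equation}
We will use H\"older's inequality for Schatten norms \cite{Si}. In particular, a product of bounded operators, at least $d+1$ of which lie in $\mathcal B^p$, is of trace class, and its trace is unchanged by cyclic permutations of the factors.

\begin{definition}
Let $0<\alpha\leq1$ and $0\leq\beta\leq\alpha$. An $(\alpha,\beta)$-homotopy is a family $\{(\rho_t,F_t)\}_{t\in[0,1]}$ of $p$-summable Fredholm modules, with fixed Hilbert spaces and gradings, such that
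\[
\|\rho_t(f)-\rho_s(f)\|+\|F_t-F_s\|\leq C|t-s|^\alpha,\qquad
\big\|[F_t,\rho_t(f)]-[F_s,\rho_s(f)]\big\|_p\leq C|t-s|^\beta
\]
for all $s\neq t$. The constant $C$ may depend on the morphism and the object involved.
\end{definition}

In Sections 5 and 6, we use the normalized $(b,B)$-complex of a unital algebra $R$ (see \cite[\S2.1]{L}):
\[
\bar C_q(R):=R\otimes(R/\mathbb C1)^{\otimes q},\qquad CC_q(R):=\bar C_q(R)\oplus\bar C_{q-2}(R)\oplus\cdots .
\]
Its differential $\partial$ is $b+B$, with $B$ omitted on the first summand, and its homology is $HC_\bullet(R)$. The cocycle \eqref{char} vanishes when an argument is $1$, and the pairing of $ch^n$ with a cycle in $CC_n(R)$ is the value of $\phi^n$ on the component in $\bar C_n(R)$. A periodic cycle is a sequence $\zeta=(\zeta_q)$, with $\zeta_q\in\bar C_q(R)$ and $q$ of fixed parity, such that $(b+B)\zeta=0$. Its truncations $\zeta_{\leq n}\in CC_n(R)$ are cycles. For a nonunital algebra $I$, we put $CC(I):=Ker(CC(\mathbb C1\oplus I)\to CC(\mathbb C))$. We need three standard results.

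\begin{itemize}
\item[(F1)] \emph{Additivity.} Let $U_j,U_j^*\in R$, $1\leq j\leq M$, satisfy $U_i^*U_j=\delta_{ij}$ and $\sum U_jU_j^*=1$. If $\varphi_j$ are unital endomorphisms of $R$, then $\sum U_j\varphi_j(\cdot)U_j^*$ induces $\sum\varphi_{j*}$ on $HC_\bullet(R)$. This is a consequence of Morita invariance and invariance under conjugation \cite[\S\S2.2, 4.1]{L}.

\item[(F2)] \emph{Excision} \cite{W1}. If an ideal $I\subseteq R$ has local units, then $CC(I)\to Ker(CC(R)\to CC(R/I))$ is a quasi-isomorphism. In particular, $HC_\bullet(I^{\oplus N})=HC_\bullet(I)^{\oplus N}$.

\item[(F3)] \emph{Products} \cite[\S4.3]{L}. Let $\kappa$ be a periodic cycle of a unital algebra $D$, of the parity of $d$, with $\kappa_q=0$ for $q<d$. The shuffle and cyclic shuffle products with $\kappa$ define a chain map
\[
CC_q(R)\longrightarrow CC_{q+d}(R\otimes D),\qquad c\mapsto c\times\kappa,
\]
natural in $R$. For $R=\mathbb C$, it takes $1\in CC_{2k}(\mathbb C)=\mathbb C$ to $\kappa_{\leq d+2k}$. By the formulas for the two products, $c\times\kappa$ is a sum of tensors with at most $q+1$ entries outside $1\otimes D$.
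\end{itemize}

\section{Rotations and the difference of two characters}

In this section, $(\rho_0,F)$ and $(\rho_1,F)$ are $p$-summable modules over $\mathcal C$ with the same Hilbert spaces, gradings and operators $F$. We fix $n=d+2k$ with $k\geq1$ and denote their cocycles \eqref{char} by $\phi_0$ and $\phi_1$.

\smallskip
We adapt the rotation which produces inverses in $K$-homology (see \cite[\S8.2]{HR}) and the usual transgression cochain of an operator homotopy. Since $\Delta:=\rho_1-\rho_0$ need not be compact, the rotated operators do not give Fredholm modules. We therefore treat the rotation parameter as a formal variable and retain only the coefficients which are of trace class.

\smallskip
On the spaces $\rho_0(X)\otimes\mathbb C^2$, we set $\pi:=\rho_1\oplus\rho_0$ and
\[
F_1:=F\otimes Z,\qquad F_2:=1\otimes\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad \Gamma:=\epsilon\otimes Z^{n+1},\qquad\text{where } Z:=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
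\]
Then $F_1$ and $F_2$ are anticommuting involutions, $\Gamma$ commutes with $\pi$, and $\Gamma F_j=(-1)^{n+1}F_j\Gamma$. For an indeterminate $z$, put
\[
\Omega_j(f):=[F_j,\pi(f)],\qquad G:=F_1+zF_2,\qquad \Omega(f):=[G,\pi(f)]=\Omega_1(f)+z\Omega_2(f).
\]
Since $G^2=1+z^2$, we have $G\Omega=-\Omega G$. Also, $\Omega_1(f)\in\mathcal B^p$.

\smallskip
Let $W$ be a word in the letters $F_1,F_2,G$ and $\pi,\Omega_1,\Omega_2,\Omega$. We write $\langle W\rangle$ for the cochain $\Tr(\Gamma W)$, where the arguments $f^0,f^1,\dots$ are inserted successively into the letters of the second group. If $\Omega$ occurs $n+1$ times in $W$, every term in the coefficient of $z^l$, $l\leq2k$, has at least $d+1$ factors $\Omega_1$. Thus $\langle W\rangle$ is defined modulo $z^{2k+1}$. In the same way, if $\Omega$ occurs $n$ times, then $\langle W\rangle$ is defined modulo $z^{2k}$. To these orders we may use cyclicity of the trace. For words with $n+1$ arguments in all, it gives
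\begin{equation}\label{rules}
A\langle W\Omega\rangle=-A\langle\Omega W\rangle,\qquad A\langle W\pi\rangle=(-1)^nA\langle\pi W\rangle .
\end{equation}
We define cyclic cochains $u_0,\dots,u_{2k}$ by
\[
u:=A\langle F_1\Omega^{n+1}\rangle=u_0+u_1z+\dots+u_{2k}z^{2k}\pmod{z^{2k+1}}.
\]
Computing the two diagonal blocks at $z=0$, we find $u_0=2(n+1)(\phi_1-\phi_0)$.

\begin{prop}\label{rot}
The cochain $u_{2k}$ is cohomologous to $2(n+1)\binom{n/2}{k}(\phi_1-\phi_0)$.
\end{prop}

\begin{proof}
The operator $G^\perp:=F_2-zF_1$ anticommutes with $G$. Hence $G$ anticommutes with $\Gamma G^\perp\Omega^{n+1}$. As $G$ is invertible modulo $z^{2k+1}$, it follows that $\langle G^\perp\Omega^{n+1}\rangle=0$. Therefore
\begin{equation}\label{perp}
A\langle F_2\Omega^{n+1}\rangle=zu,\qquad A\langle G\Omega^{n+1}\rangle=(1+z^2)u\pmod{z^{2k+1}}.
\end{equation}
The remaining identities hold modulo $z^{2k}$. By \eqref{rules} and $G\Omega=-\Omega G$, the cochain $A\langle G\Omega^j\Omega_2\Omega^{n-j}\rangle$ is independent of $j$. Differentiating the second identity of \eqref{perp} in $z$ and subtracting the first, we get
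\begin{equation}\label{der}
(n+1)A\langle G\Omega_2\Omega^n\rangle=(1+z^2)u'+zu .
\end{equation}

Now let $J:=F_1F_2=GF_2-z$ and $\chi:=\langle J\Omega^n\rangle$. The rule $\Omega(fg)=\Omega(f)\pi(g)+\pi(f)\Omega(g)$ makes the sum defining $b'\chi$ telescope:
\[
b'\chi=\langle J\pi\Omega^n\rangle+(-1)^{n-1}\langle J\Omega^n\pi\rangle .
\]
Since $[J,\pi]=G\Omega_2+\Omega F_2$, we obtain from \eqref{rules} that
\[
bA\chi=Ab'\chi=A\langle[J,\pi]\Omega^n\rangle=A\langle G\Omega_2\Omega^n\rangle-A\langle F_2\Omega^{n+1}\rangle .
\]
Together with \eqref{perp} and \eqref{der}, this gives
\[
(n+1)\,bA\chi=(1+z^2)u'-nzu\pmod{z^{2k}} .
\]
Taking the coefficient of $z^{2j-1}$, we see that $2j\,u_{2j}-(n-2j+2)u_{2j-2}$ is a cyclic coboundary for $1\leq j\leq k$. Induction on $j$ completes the proof.
\end{proof}

\begin{prop}\label{est}
Let $c$ be a cyclic $n$-cycle, written as a finite sum of elementary tensors. With $f$ running over the morphisms in this sum, put
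\[
\delta:=\max_f\|\Delta(f)\|,\qquad\delta_p:=\max_f\|[F,\Delta(f)]\|_p .
\]
Let $L$ bound the norms $\|[F,\rho_j(f)]\|_p$, $j=0,1$, and the norms of $F$ on the objects involved. Then
\[
|\phi_1(c)-\phi_0(c)|\leq C\,\delta_p^{\theta}\,\delta^{2k+1-\theta},
\]
where $C$ depends only on $p$, $L$ and the chosen expression for $c$.
\end{prop}

\begin{proof}
Since $n/2\geq k$, the binomial coefficient in Proposition \ref{rot} is nonzero. It is therefore enough to estimate $u_{2k}(c)$. Now $u_{2k}=\sum_WA\langle F_1W\rangle$, where $W$ runs over the words with $d+1$ letters $\Omega_1$ and $2k$ letters $\Omega_2$. We have
\[
\Omega_1=Q+Q',\quad Q:=[F,\rho_0]\otimes Z,\quad Q':=[F,\Delta]\oplus0,\qquad\quad
\Omega_2=\Delta\otimes E,\quad E:=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
Suppose that every $\Omega_1$ in $W$ is replaced by $Q$. Since $\Gamma F_1=\epsilon F\otimes Z^n$, the second tensor factor of $\Gamma F_1W$ becomes $\pm Z^{n+d+1}E^{2k}=\pm Z$, and the trace vanishes. We carry out this replacement one letter at a time. This expresses $\langle F_1W\rangle$ as a sum of $d+1$ terms, each with one letter $Q'$, with $d$ letters from $\{\Omega_1,Q\}$, and with $2k$ letters $\Omega_2$.

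\smallskip
The letters $\Omega_2$ contribute $\delta^{2k}$, and the $d$ letters are bounded in $\mathcal B^p$. If $\theta=0$, then $d\geq p$, so these $d$ letters already control the trace norm, and we use $\|Q'(f)\|\leq2L\delta$. If $\theta>0$, then $d/p+\theta/p=1$, and we use H\"older's inequality with
\[
\|Q'(f)\|_{p/\theta}\leq\|Q'(f)\|_p^\theta\,\|Q'(f)\|^{1-\theta}\leq\delta_p^\theta(2L\delta)^{1-\theta}.\qedhere
\]
\end{proof}

\section{H\"older homotopy invariance of the Chern character}

\begin{theorem}\label{inv}
Let $\{(\rho_t,F_t)\}$ be an $(\alpha,\beta)$-homotopy of $p$-summable Fredholm modules over $\mathcal C$. If
\[
(2k+1-\theta)\alpha+\theta\beta>1,
\]
then $ch^{d+2k}(\rho_t,F_t)\in H_\lambda^{d+2k}(\mathcal C)$ does not depend on $t$.
\end{theorem}

\begin{proof}
The hypothesis forces $k\geq1$. Let $\phi_t$ be the cocycle of $(\rho_t,F_t)$ in degree $n=d+2k$. We must show that $\phi_t(c)$ is constant for each cyclic $n$-cycle $c$. Passing to the full subcategory on the objects occurring in $c$, we may assume that $\mathcal C$ has finitely many objects.

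\smallskip
For $s,t\in[0,1]$, put $V:=\frac12(1+F_sF_t)$ on each object. Then $V$ commutes with $\epsilon$, and
\[
VF_t=F_sV,\qquad V-1=\tfrac12F_s(F_t-F_s).
\]
For small $|t-s|$, the operators $V$ are invertible and $\|V^{\pm1}-1\|=O(|t-s|^\alpha)$. Put $\rho':=V\rho_tV^{-1}$. The module $(\rho',F_s)$ has cocycle $\phi_t$, and $[F_s,\rho'(f)]=V[F_t,\rho_t(f)]V^{-1}$. Since $\beta\leq\alpha$, we have for each $f$
\[
\|\rho'(f)-\rho_s(f)\|=O(|t-s|^\alpha),\qquad\big\|[F_s,\rho'(f)-\rho_s(f)]\big\|_p=O(|t-s|^\beta).
\]
Proposition \ref{est} applies to $(\rho_s,F_s)$ and $(\rho',F_s)$, with $L$ independent of $s$ and $t$. It gives
\[
|\phi_t(c)-\phi_s(c)|\leq C|t-s|^{\nu_k}
\]
for small $|t-s|$. As $\nu_k>1$, the function $t\mapsto\phi_t(c)$ has zero derivative everywhere.
\end{proof}

\begin{corollary}\label{third}
Let $\{(\rho_t,F_t)\}$ be a family which is $\alpha$-H\"older in operator norm, and suppose that $\sup_t\|[F_t,\rho_t(f)]\|_p<\infty$ for every $f$.

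\smallskip
(1) If the modules are even, $p$ is an even integer and $\alpha>1/3$, then $ch^{p+2}(\rho_t,F_t)$ is constant. If $\alpha>1/2$, the same holds with $\|\cdot\|_{p+1}$ in place of $\|\cdot\|_p$ in the hypothesis.

\smallskip
(2) For any $p\geq 1$ and $\alpha>0$, the class $ch^{d+2k}(\rho_t,F_t)$ is constant once $2k\alpha>1$. In particular, its image in periodic cyclic cohomology is constant.
\end{corollary}

\begin{proof}
Take $\beta=0$ in Theorem \ref{inv}. In (1) we have $d=p$ and $k=1$, with $\theta=0$ in the first case and $\theta=1$ in the second. For (2), note that $\nu_k\geq2k\alpha$.
\end{proof}

A piecewise strongly $C^1$ path of operators is Lipschitz in norm, by the uniform boundedness principle. Thus the case $\alpha=1$ of Corollary \ref{third}(1) contains Connes' theorem and \cite[Proposition 8.5]{BB}. It also contains \cite[Theorem 8.6]{BB}, which reduces to that proposition by a conjugation.

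\section{Weighted infinite sums and cycles on path algebras}

Let $\mathcal H:=\mathbb C^2\otimes\ell^2$ and $F:=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)\otimes1$. We take $\epsilon=Z\otimes1$ in the even case and $\epsilon=1$ in the odd case. Put
\[
D:=\{x\in\mathcal B(\mathcal H)\ \vert\ \epsilon x=x\epsilon,\ [F,x]\in\mathcal B^p\}.
\]
From now on, $\phi^n$ is the cocycle \eqref{char} of the tautological module over $D$. The identity $x=\frac12(x+FxF)+\frac12F[F,x]$ shows that $D=D_0\oplus D_1$, where the elements of $D_0$ commute with $F$ and those of $D_1\subseteq\mathcal B^p$ anticommute with $F$.

\smallskip
Any unital algebra $\mathcal A$ of maps $[0,1]\to D$ carries the family of Fredholm modules $(\ev_t,F)$, where $\ev_t$ is evaluation at $t$. To show that $ch^n(\ev_0,F)\neq ch^n(\ev_1,F)$, we will find a cycle $c\in CC_n(\mathcal A)$ with
\begin{equation}\label{goal}
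\ev_0(c)=0,\qquad\phi^n(\ev_1(c))\neq0 .
\end{equation}

We regard a finite or countable direct sum of operators on $\mathcal H$ as an operator on $\mathcal H$, by setting $\bigoplus x_j:=\sum U_jx_jU_j^*$. Here the $U_j\in1\otimes\mathcal B(\ell^2)\subseteq D_0$ are isometries with $\sum U_jU_j^*=1$ strongly. Changing the $U_j$ conjugates the sum by a unitary in $D_0$. Direct sums of paths are formed pointwise.

\begin{definition}
A loop system $(\mathcal I,T)$ consists of
\begin{itemize}
\item[(i)] an algebra $\mathcal I$ of maps $[0,1]\to D$ vanishing at $0$ and $1$, stable under multiplication by $D$ on both sides;
\item[(ii)] an endomorphism $T$ of $\mathcal I$ of the form $Tg=g\circ h$, for some map $h:[0,1]\to[0,1]$.
\end{itemize}
A triple $(M,\xi,\eta)$, with $M\geq1$ an integer and $\xi,\eta>0$, is admissible if $\xi M^{1/p}<1$ and
\begin{equation}\label{sum}
\bigoplus_{j\geq0}(\eta^jT^jg)^{\oplus M^j}\in\mathcal I\qquad\text{for all }g\in\mathcal I .
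\end{equation}
\end{definition}

Given a loop system, we form the algebra $\mathcal L:=D_0\oplus D_1\oplus\mathcal I$, where $D$ is identified with the constant paths. We extend $T$ to $\mathcal L$ by the identity on $D$. As a vector space,
\[
CC(\mathcal L)=\bigoplus_{i,l\geq0}K^{i,l},
\]
where $K^{i,l}$ is spanned by the tensors with $i$ entries in $D_1$, $l$ entries in $\mathcal I$ and all other entries in $D_0$. We have $D_1D_1\subseteq D_0$, and $\mathcal I$ is an ideal. Hence $\partial$ increases neither $i$ nor $l$, and it preserves the condition $l\geq1$. The sum of the $K^{i,l}$ with $l\geq1$ is the kernel of $\ev_0=\ev_1$ on $CC(\mathcal L)$. Let $\partial_0$ be the part of $\partial$ which preserves both $i$ and $l$.

\smallskip
The next lemma is a weighted form of the Eilenberg swindle for rings with infinite sums \cite{Wa}. Weighted sums of operators were used in a related way by Pearcy and Topping \cite{PT} to produce commutators. We pass to $\partial_0$ because multiplication by the weights then comes from an algebra homomorphism.

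\begin{lemma}\label{swindle}
If $(M,\xi,\eta)$ is admissible, then $1-M\xi^i\eta^lT$ acts bijectively on $H_\bullet(K^{i,l},\partial_0)$ for all $i,l\geq0$.
\end{lemma}

\begin{proof}
Let $\mathcal G$ be the algebra obtained from $\mathcal L$ by declaring the product of any two elements of $D_1\oplus\mathcal I$ to be zero. Then $CC(\mathcal G)$ is the direct sum of the complexes $(K^{i,l},\partial_0)$. The formulas
\[
\sigma(x_0+x_1+g):=x_0+\xi x_1+\eta Tg,\qquad\tau:=\sigma^{\oplus M},\qquad\Sigma:=\bigoplus_{j\geq0}(\sigma^j)^{\oplus M^j}
\]
define unital endomorphisms of $\mathcal G$ which preserve its three summands. Indeed, $\Sigma$ preserves $D_1$ because $\sum_j(M\xi^p)^j<\infty$, and it preserves $\mathcal I$ by \eqref{sum}.

\smallskip
By (F1), $\tau$ acts on $H_\bullet(K^{i,l},\partial_0)$ as $M\xi^i\eta^lT$. Reindexing the summands shows that $\Sigma$ is conjugate to $id\oplus\Sigma\tau$ by a unitary in $D_0$. Applying (F1) again, we get $\Sigma_*(1-\tau_*)=1$. Since $\Sigma$ commutes with $T$, the map $\Sigma_*$ is a two-sided inverse of $1-M\xi^i\eta^lT$.
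\end{proof}

Our first application is a vanishing statement in low degrees, of the kind proved for operator ideals by Wodzicki \cite{W2} and for small stabilizations by Corti\~nas \cite{Co}.

\begin{lemma}\label{kappa}
There is a periodic cycle $\kappa$ of $D$ such that $\kappa_q=0$ for $q<d$ and $\phi^n(\kappa_{\leq n})\neq0$ for every $n=d+2k$.
\end{lemma}

\begin{proof}
We start from the Chern character $\zeta$ of a class in $K$-theory. In the even case, let $e$ be a projection of rank one with $\epsilon e=e$, and let $\zeta=\zeta(e)$ be the periodic cycle
\begin{equation}\label{che}
\zeta_0=e,\qquad\zeta_{2j}=(-1)^j\tfrac{(2j)!}{j!}\,(e-\tfrac12)\otimes e^{\otimes2j}\quad(j\geq1).
\end{equation}
Here $\phi^{2j}(e,\dots,e)=(-1)^j$. In the odd case, choose an orthonormal basis $(e_m)_{m\in\mathbb Z}$ with $Fe_m=e_m$ for $m\geq0$ and $Fe_m=-e_m$ for $m<0$. Let $Ve_m:=e_{m+1}$ and $\zeta_{2j+1}:=(-1)^jj!\,(V^{-1}\otimes V)^{\otimes(j+1)}$. Here $[F,V^{-1}][F,V]$ is $-4$ times the projection onto $\mathbb Ce_{-1}$. In both cases, $\phi^n(\zeta_{\leq n})\neq0$ for all $n=d+2k$. If $d\leq1$, we take $\kappa=\zeta$.

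\smallskip
Let $d\geq2$. We apply Lemma \ref{swindle} with $\mathcal I=0$, so that $T=id$. For $i=0$, take $M=1$ and $\xi=1/2$. For $1\leq i\leq d-1$, take $M=2$ and $\xi=2^{-1/i}$; this is admissible because $i<p$. In each case $1-M\xi^i=0$, so $(K^{i,0},\partial_0)$ is acyclic. Filtering by $i$, we conclude that the subcomplex $\bigoplus_{i\leq d-1}K^{i,0}$ of $CC(D)$ is acyclic.

\smallskip
This subcomplex contains $CC_{d-2}(D)$. Hence $\zeta_{\leq d-2}=\partial\zeta'$ for some $\zeta'\in CC_{d-1}(D)$. The periodic cycle $\kappa:=\zeta-(b+B)\zeta'$ vanishes below degree $d$, and $\kappa_{\leq n}$ is homologous to $\zeta_{\leq n}$ for every $n=d+2k$.
\end{proof}

We also need a chain which plays the role of the interval. Let $P$ be the algebra of smooth functions on $[0,1]$ which are constant near each endpoint. Let $P_0$ be the kernel of $(\ev_0,\ev_1):P\to\mathbb C^2$. It has local units. For an integer $N\geq2$ and a map $g$ on $[0,1]$ with $g(0)=g(1)$, we put $(T_Ng)(t):=g(Nt\bmod1)$.

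\begin{lemma}\label{interval}
For each $k\geq0$, there is a chain $a\in CC_{2k}(P)$ with the following properties.
\begin{itemize}
\item[(1)] Its image in $CC_{2k}(\mathbb C^2)$ is the truncation of the cycle \eqref{che} for the idempotent $(0,1)$. In particular, $\ev_0(a)=0$ and $\ev_1(a)=1$.
\item[(2)] The cycle $w:=\partial a$ lies in $CC_{2k-1}(P_0)$.
\item[(3)] Every unital endomorphism $\iota$ of $P$ which preserves the values at $0$ and $1$ fixes $[w]\in HC_{2k-1}(P_0)$.
\item[(4)] $T_N[w]=N[w]$ in $HC_{2k-1}(P_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the kernel of the surjection $CC(P)\to CC(\mathbb C^2)$. Any lift of the cycle in (1) has its boundary in $\mathcal K$. By (F2), we can alter the lift by an element of $\mathcal K$ so that (2) holds. In (3), we have $\iota a-a\in\mathcal K$. Hence $\iota w-w$ is a boundary in $\mathcal K$, and so in $CC(P_0)$ by (F2).

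\smallskip
For (4), extend each $g\in P$ to $\mathbb R$ by constants on both sides, and put $(\iota_rg)(t):=g(Nt-r)$ for $0\leq r<N$. Each $\iota_r$ is as in (3). The images $\iota_r(P_0)$ annihilate one another, and $T_N=\sum_r\iota_r$ on $P_0$. Thus $T_N$ factors through the diagonal homomorphism $P_0\to P_0^{\oplus N}$, and (F2) gives $T_N[w]=\sum_r\iota_r[w]=N[w]$.
\end{proof}

\section{Homotopies which change the Chern character}

For a map $g:[0,1]\to D$, put
\[
|g|_\alpha:=\sup_{s\neq t}\frac{\|g(t)-g(s)\|}{|t-s|^\alpha},\qquad
|g|_{\beta,p}:=\sup_{s\neq t}\frac{\|[F,g(t)-g(s)]\|_p}{|t-s|^\beta}.
\]
Since $\beta\leq\alpha$, the maps for which both quantities are finite form an algebra $\mathcal A_{\alpha,\beta}$. The family $(\ev_t,F)$ is an $(\alpha,\beta)$-homotopy over it. For $T=T_N$, the sums \eqref{sum} are operator-valued Weierstrass functions. The resulting example is in the spirit of Whitney's function which is not constant on an arc of critical points \cite{Wh}.

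\begin{theorem}\label{sharp}
Let $p\geq1$, $0<\alpha\leq1$, $0\leq\beta\leq\alpha$ and $k\geq0$. If
\[
(2k+1-\theta)\alpha+\theta\beta<1,
\]
then $ch^{d+2k}(\ev_0,F)\neq ch^{d+2k}(\ev_1,F)$ in $H_\lambda^{d+2k}(\mathcal A_{\alpha,\beta})$.
\end{theorem}

\begin{proof}
Put $n=d+2k$ and choose an integer $N$ with $N^{1-\nu_k}>2$. Let $\mathcal I$ consist of the elements of $\mathcal A_{\alpha,\beta}$ which vanish at $0$ and $1$, and let $T=T_N$. Extending $g\in\mathcal I$ periodically at most doubles its H\"older constants. Hence $(\mathcal I,T)$ is a loop system, and the $j$-th summand $g_j$ of \eqref{sum} satisfies
\[
|g_j|_\alpha\leq2(\eta N^\alpha)^j|g|_\alpha,\qquad|g_j|_{\beta,p}\leq2(\eta N^\beta M^{1/p})^j|g|_{\beta,p}.
\]
Since $g_j(0)=0$, these seminorms also bound $\|g_j(t)\|$ and $\|[F,g_j(t)]\|_p$. Summing the geometric series, we see that $(M,\xi,\eta)$ is admissible whenever
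\begin{equation}\label{adm}
1\leq M\leq N^{p(\alpha-\beta)},\qquad0<\xi<M^{-1/p},\qquad0<\eta<N^{-\alpha}.
\end{equation}

We consider the $T$-stable subcomplex
\[
K:=\bigoplus_{1\leq l\leq2k+1,\ \ i+l\leq n+1}K^{i,l}\ \subseteq\ CC(\mathcal L)
\]
and claim that $1-N^{-1}T$ is bijective on $H_\bullet(K,\partial)$. The filtration of $K$ by $i+l$ is finite, and its quotients are sums of complexes $(K^{i,l},\partial_0)$. By Lemma \ref{swindle} and the five lemma, it suffices to find, for each pair $(i,l)$ occurring in $K$, an admissible triple with $M\xi^i\eta^l=N^{-1}$.

\smallskip
For fixed $M$, as $\xi$ and $\eta$ vary in \eqref{adm}, the number $M\xi^i\eta^l$ takes all positive values below $M^{1-i/p}N^{-\alpha l}$. So we need an integer $M$ as in \eqref{adm} with
\[
M^{1-i/p}N^{-\alpha l}>N^{-1}.
\]
If $l\leq2k$ or $\theta=0$, then $\alpha l\leq\nu_k<1$, and $M=1$ will do. Otherwise $l=2k+1$, $i\leq d$ and $\theta=p-d$, so that $1-i/p\geq\theta/p$. We take $M=\lfloor N^{p(\alpha-\beta)}\rfloor\geq\frac12N^{p(\alpha-\beta)}$ and obtain
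\[
M^{1-i/p}N^{-\alpha l}\geq\tfrac12N^{\theta(\alpha-\beta)-(2k+1)\alpha}=\tfrac12N^{-\nu_k}>N^{-1}.
\]
This proves the claim.

\smallskip
Now let $\kappa$, $a$ and $w$ be as in Lemmas \ref{kappa} and \ref{interval}, and choose $y\in CC_{2k}(P_0)$ with $\partial y=w-N^{-1}Tw$. The homomorphism $P\otimes D\to\mathcal A_{\alpha,\beta}$, $g\otimes x\mapsto gx$, restricts to a $T$-equivariant map $(\mathbb C1\oplus P_0)\otimes D\to\mathcal L$. We may therefore regard $a\times\kappa$ as a chain of $\mathcal A_{\alpha,\beta}$, and $w\times\kappa$ and $y\times\kappa$ as chains of $\mathcal L$.

\smallskip
The last two chains lie in $K$. Indeed, $l\leq2k+1$ by (F3), $i+l\leq n+1$ because their degrees are at most $n$, and $l\geq1$ because they are killed by $\ev_0$. Moreover, $w\times\kappa$ is a cycle, and
\[
(1-N^{-1}T)(w\times\kappa)=\partial(y\times\kappa).
\]
By the claim, $w\times\kappa=\partial c'$ for some $c'\in K$ of degree $n$. Then $c:=a\times\kappa-c'$ is a cycle in $CC_n(\mathcal A_{\alpha,\beta})$. Both endpoint evaluations vanish on $K$, so (F3) and Lemma \ref{interval}(1) give $\ev_0(c)=0$ and $\ev_1(c)=\kappa_{\leq n}$. By Lemma \ref{kappa}, the cycle $c$ satisfies \eqref{goal}.
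\end{proof}

\begin{corollary}\label{cont}
Let $p\geq1$ and fix either parity.

\smallskip
(1) The polynomial family $(\ev_t,F)$ over $\mathbb C[t]\otimes D$ has $ch^d(\ev_0,F)\neq ch^d(\ev_1,F)$. In particular, the degree $p+2$ in Connes' theorem cannot be replaced by $p$.

\smallskip
(2) Give $D$ the norm $\|x\|+\|[F,x]\|_p$. Over $C([0,1],D)$, the modules $(\ev_0,F)$ and $(\ev_1,F)$ have different characters in every degree $d+2k$, and different periodic characters.
\end{corollary}

\begin{proof}
(1) The element $t\in CC_0(\mathbb C[t])$ is a cycle, and $c=t\times\kappa$ satisfies \eqref{goal} with $n=d$.

\smallskip
(2) Given $k$, restrict to the subalgebra $\mathcal A_{\alpha,\alpha}$ with $\alpha<1/(2k+1)$ and apply Theorem \ref{sharp}. Periodic cyclic cohomology is the direct limit of the groups $H^n_\lambda$ under the periodicity operator $S$. Further, $S\,ch^n=c_n\,ch^{n+2}$ for a constant $c_n\neq0$ depending only on $n$ (see \cite[Part I]{C}). Hence no power of $S$ annihilates the difference of the two characters.
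\end{proof}

We end by showing that smoothness in operator norm cannot replace the bound on the Schatten norms.

\begin{theorem}\label{unbounded}
There is a family $(\rho_t,F)$ of even $1$-summable Fredholm modules over a unital algebra $\mathcal A$ such that every $t\mapsto\rho_t(f)$ is $C^\infty$ in operator norm, while $ch^n(\rho_0,F)\neq ch^n(\rho_1,F)$ for all even $n\geq0$.
\end{theorem}

\begin{proof}
We take the even algebra $D$ with $p=1$. Let $\mathcal A$ consist of the maps $[0,1]\to D$ which are $C^\infty$ in operator norm, and put $\rho_t=\ev_t$. Let $\mathcal I\subseteq\mathcal A$ be the ideal of maps vanishing to infinite order at $0$ and $1$. Put $Tg=g\circ h$, where $h(t)=t/(1-t)$ for $t\leq1/2$ and $h(t)=1$ for $t\geq1/2$.

\smallskip
The substitution $r=1/t$ identifies $\mathcal I$ with the Schwartz functions $\mathbb R\to\mathcal B(\mathcal H)$ which are supported in $[1,\infty)$ and take values in $D$. It turns $T$ into the translation $g(r)\mapsto g(r-1)$. The Schwartz seminorms of $T^jg$ grow polynomially in $j$. For $\eta<1$, the sum \eqref{sum} is therefore again a Schwartz function. Its values lie in $D$, since only finitely many summands are nonzero at each $r$. Hence $(2,1/4,2^{-1/l})$ is admissible for every $l\geq1$.

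\smallskip
Let $n=2k$. By Lemma \ref{swindle} and the five lemma, $1-T$ is bijective on the homology of the subcomplex $K:=\bigoplus_{1\leq l\leq n+1}K^{0,l}$. With $e$ as in \eqref{che}, consider the unital homomorphism
\[
\mu:P\longrightarrow\mathcal A,\qquad\mu(g):=g(0)(1-e)+ge .
\]
It takes $P_0$ into $\mathcal I$ and commutes with composition by $h$. It also takes $CC_q(P_0)$ into $K$ for $q\leq n$. By Lemma \ref{interval}(3), applied to $\iota g=g\circ h$, the cycle $(1-T)\mu(w)$ is a boundary in $K$. Hence $\mu(w)=\partial c'$ for some $c'\in K$ of degree $n$. The cycle $c:=\mu(a)-c'$ has $\ev_0(c)=0$ and $\ev_1(c)=\zeta(e)_{\leq n}$, so it satisfies \eqref{goal}.
\end{proof}

\end{document}
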